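\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\Qcyc{\Q^{\mathrm{cyc}}}
\DeclareMathOperator*{\avg}{avg}

\title{A Short Proof that $\mu\leq 1$ for Elliptic Curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve. We give a short proof of Chakravarthy's theorem that the cyclotomic $\mu$-invariant of $E$ is at most $1$ at all but finitely many good ordinary primes. After the standard reduction to the $p$-adic $L$-function, the proof consists of two applications of one identity, the Fricke transformation law for the Eichler integral of $E$. It uses no nonvanishing theorem for twisted $L$-values, no continued fractions and no sieve.
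\end{abstract}

\maketitle

\section{Introduction}

Iwasawa showed that in a $\Z_p$-extension of a number field, the $p$-part of the class number of the $n$-th layer is $p^{\mu p^n+\lambda n+\nu}$ once $n$ is large, for fixed integers $\mu,\lambda,\nu$. He expected $\mu$ to vanish when the extension is the cyclotomic one. For abelian fields this is a theorem of Ferrero and Washington \cite{FW}.

Mazur \cite{Maz} developed a parallel theory for an elliptic curve $E/\Q$ at a good ordinary prime $p$. The role of the class groups is played by the Selmer group of $E$ over the cyclotomic $\Z_p$-extension $\Qcyc$. From now on $\mu$ denotes the $\mu$-invariant of this group, which is defined in Section~\ref{sec:prelim}. It can be positive, but Greenberg \cite[Conjecture 1.11]{Gre} predicted that this happens only in the presence of a rational $p$-isogeny.

\begin{conj}[Greenberg]
We have $\mu=0$ at every odd good ordinary prime $p$ for which the Galois module $E[p]$ is irreducible.
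\end{conj}

Our purpose is to give a simpler proof of the following result of Chakravarthy \cite[Theorem 1.3]{Cha}.

\begin{thm}\label{thm:main}
Fix an elliptic curve $E/\Q$. Then $\mu\leq 1$ at every sufficiently large prime $p$ of good ordinary reduction.
\end{thm}

\subsection{Strategy}

Let $S_n(a)$ be the sum of the modular symbols $[\eta a/p^n]$ over the $(p-1)$-st roots of unity $\eta\in\Z_p^\times$. If $\mu\geq2$, then each function $S_n$ is constant modulo $p^2$ (Section~\ref{sec:criterion}). We look only at $n=100$, a value chosen for convenience. The Fricke involution writes a modular symbol in terms of two convergent Fourier series, whose lengths can be traded against each other. Comparable lengths give $S_{100}(a)\ll p\log p$ (Section~\ref{sec:fricke}). Very unequal lengths show that $S_{100}$ is not constant (Section~\ref{sec:nonconstant}). For large $p$ these two facts prevent $S_{100}$ from being constant modulo $p^2$.

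\subsection{Related Work}

The plan of exhibiting a nonzero combination of modular symbols that is smaller than $p^2$ is due to Chakravarthy \cite{Cha}. He bounds it by continued fractions. To see that it is nonzero he combines Birch's formula with a theorem of Chinta \cite{Chi}: $L(E,\chi,1)\neq0$ for $\chi$ of conductor $p^n$, once $n$ exceeds a bound independent of the good prime $p$. One step in \cite[Section 3]{Cha} replaces the unit root $\alpha$ by $a_p$ in a congruence modulo $p^2$, although the two agree only modulo $p$. Our argument has no such step.

Geng and Zhai \cite{GZ} have since proved the stronger result that $\mu=0$ at all large good ordinary primes. Their proof lets $n$ grow with $p$, and uses a sieve, the Sato--Tate theorem, and second and fourth moment estimates. Pa\c{s}ol and \c{T}urca\c{s} extend that method to newforms in \cite{PT2}. In \cite{PT1} they sharpen Chinta's theorem to $n\geq4$ for large $p$, and this also leads to the bound $\mu\leq1$ (see \cite[Theorem 4]{PT2}).

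The devices we use come from these works and their predecessors. Comparing two values of $S_n$ at one level, and testing against additive characters, are both done in \cite{GZ}, where a similar comparison by He and Yan is noted. Splitting unevenly and bounding the short series by Kloosterman sums goes back to Rohrlich \cite{Roh}. The truncated inverse of $L(E,s)$ is the mollifier of Chinta \cite{Chi}, used also in \cite{PT1}. The results of Section~\ref{sec:fricke} are classical; for the identity there see, for example, \cite[(4)]{PT2}.

Our contribution is to apply the mollifier directly to the Eichler integral, at one square modulus. The nonvanishing needed for Theorem~\ref{thm:main} then becomes a single computation, given in full below, in which every series is bounded term by term. Dirichlet characters, Gauss sums, twisted $L$-functions and their Galois conjugates never appear, and the identity behind the computation also replaces the continued fractions.

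\section{Preliminaries}\label{sec:prelim}

Throughout, $E/\Q$ is a fixed elliptic curve of conductor $N$ and real N\'eron period $\Omega_E$, and $p$ is an odd prime of good ordinary reduction. Implied constants depend at most on $E$. We write $e(z)=e^{2\pi iz}$, and $\mu_{p-1}$ for the group of roots of unity in $\Z_p^\times$.

\subsection*{The algebraic side}

Put $\Gamma=\mathrm{Gal}(\Qcyc/\Q)=\Z_p^\times/\mu_{p-1}$, and let $\Lambda=\Z_p[[\Gamma]]$ be the ring of $\Z_p$-valued measures on $\Gamma$. The Pontryagin dual $X$ of the $p$-primary Selmer group of $E$ over $\Qcyc$ is a finitely generated torsion $\Lambda$-module \cite{Kat}. By definition, $\mu$ is the largest integer such that the characteristic ideal of $X$ lies in $p^\mu\Lambda$.

\subsection*{The analytic side}

Let $f(z)=\sum a_me(mz)$ be the newform of weight two on $\Gamma_0(N)$ attached to $E$ \cite{BCDT}. Its Eichler integral is
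\[
F(z)=2\pi i\int_{i\infty}^z f(u)\,du=\sum_{m\geq1}c_m\,e(mz),\qquad c_m=\frac{a_m}{m}.
\]
For $r\in\Q$ put $F(r)=\lim_{y\to0^+}F(r+iy)$, and define the modular symbol
\[
[r]=\frac{F(r)+F(-r)}{2\Omega_E}.
\]
By Manin \cite{Man} and Drinfeld \cite{Dri}, there is an integer $\delta\geq1$, depending only on $E$, with $\delta[r]\in\Z$ for all $r\in\Q$. The functions $e$, $F$ and $[\,\cdot\,]$ have period $1$. In their arguments, a fraction $x/p^n$ with $x\in\Z_p$ is read by replacing $x$ with any integer congruent to it modulo $p^n$.

Let $\alpha\in\Z_p^\times$ be the unit root of $T^2-a_pT+p$, and suppose that $p\nmid\delta$. The formula
\begin{equation}\label{eq:measure}
\nu_E(a+p^n\Z_p)=\alpha^{-n}\left[\frac{a}{p^n}\right]-\alpha^{-n-1}\left[\frac{a}{p^{n-1}}\right]
\qquad(a\in\Z_p^\times,\ n\geq1)
\end{equation}
defines a $\Z_p$-valued measure on $\Z_p^\times$ \cite[Chapter I, \S10]{MTT}. Its pushforward to $\Gamma$ is the $p$-adic $L$-function $\mathcal L_p(E)\in\Lambda$ of Mazur and Swinnerton-Dyer.

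\subsection*{The main conjecture}

Like the earlier proofs, ours passes from $X$ to $\mathcal L_p(E)$ by one divisibility of the main conjecture.

\begin{thm}[Kato, Rubin]\label{thm:KR}
For all but finitely many good ordinary primes $p$, the characteristic ideal of $X$ contains $\mathcal L_p(E)$.
\end{thm}

If $E$ has no complex multiplication, this is \cite[Theorem 17.4(3)]{Kat}, whose hypothesis on the Galois image holds for large $p$ by Serre's open image theorem \cite{Ser}. Otherwise it is \cite[Theorem 12.3]{Rub}. In that case one may first pass to an isogenous curve with multiplication by the maximal order, which for large $p$ changes neither $X$ nor the ideal $\mathcal L_p(E)\Lambda$.

\section{A criterion for $\mu\leq1$}\label{sec:criterion}

\begin{dfn}
For $n\geq0$ and $a\in\Z_p^\times$, put
\begin{equation}\label{eq:S}
S_n(a)=\sum_{\eta\in\mu_{p-1}}\left[\frac{\eta a}{p^n}\right]
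=\frac1{\Omega_E}\sum_{\eta\in\mu_{p-1}}F\left(\frac{\eta a}{p^n}\right)\in\delta^{-1}\Z.
\end{equation}
\end{dfn}

The two expressions agree because $-1\in\mu_{p-1}$.

\begin{prop}\label{prop:criterion}
Suppose that $p\nmid\delta$ and $\mathcal L_p(E)\in p^2\Lambda$. Then for every $n$ the function $S_n$ is constant modulo $p^2\Z_p$.
\end{prop}

\begin{proof}
For $n\geq1$ the sets $\eta a+p^n\Z_p$, with $\eta\in\mu_{p-1}$, are disjoint. Their union is the preimage of a compact open subset of $\Gamma$, so its measure lies in $p^2\Z_p$. By \eqref{eq:measure}, this says that $\alpha S_n(a)\equiv S_{n-1}(a)\pmod{p^2}$. Iterating gives
\[
S_n(a)\equiv\alpha^{-n}S_0(a)=\alpha^{-n}(p-1)[0]\pmod{p^2},
\]
and the right side does not depend on $a$.
\end{proof}

For large $p$, Theorem~\ref{thm:KR} shows that $\mu\geq2$ implies $\mathcal L_p(E)\in p^2\Lambda$. Theorem~\ref{thm:main} is therefore a consequence of the next statement.

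\begin{thm}\label{thm:symbols}
For all sufficiently large $p$, the function $S_{100}$ is not constant modulo $p^2\Z_p$.
\end{thm}

\section{The Fricke Involution}\label{sec:fricke}

We begin with the upper bound.

\begin{prop}\label{prop:size}
If $q\geq2$ and $a$ are integers with $(q,Na)=1$, then $F(a/q)\ll\log q$.
\end{prop}

It comes from the following identity. Since $f$ is a newform, the Fricke involution $W(z)=-1/(Nz)$ multiplies the differential $f(z)\,dz$ by a sign $w=\pm1$ \cite{AL}.

\begin{lem}\label{lem:fricke}
Let $q\geq1$, $a$ and $a^*$ be integers with $Naa^*\equiv-1\pmod q$. For every $y>0$,
\begin{equation}\label{eq:fricke}
F\left(\frac aq\right)=F\left(\frac aq+iy\right)-w\,F\left(\frac{a^*}q+\frac{i}{Nq^2y}\right).
\end{equation}
\end{lem}

\begin{proof}
A direct calculation gives, for $t>0$,
\[
\gamma=\begin{pmatrix}(1+Naa^*)/q&a\\ Na^*&q\end{pmatrix}\in\Gamma_0(N),
\qquad
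\gamma W\left(\frac{a^*}q+it\right)=\frac aq+\frac{i}{Nq^2t}.
\]
The map $\gamma W$ multiplies $f(z)\,dz$ by $w$, so $F(\gamma Wz)-wF(z)$ is constant. Put $z=a^*/q+it$. Letting $t\to\infty$ shows that the constant is $F(a/q)$, and taking $t=1/(Nq^2y)$ gives \eqref{eq:fricke}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
As $f$ is a cusp form of weight two, $y|f(x+iy)|$ is bounded on the upper half-plane. Thus $F'(x+iy)\ll1/y$. Integrating down from the line $y=1$, on which $F$ is bounded, gives $F(x+iy)\ll1+\log(1/y)$ for $0<y\leq1$. Now take $y=1/q$ in \eqref{eq:fricke}.
\end{proof}

\section{A Nonconstancy Proposition}\label{sec:nonconstant}

The next result takes the place of Chinta's theorem.

\begin{prop}\label{prop:nonconstant}
For all sufficiently large $p$, the function $S_{100}\colon\Z_p^\times\to\Q$ is not constant.
\end{prop}

From now on $q=p^{100}$. We write $\avg_a$ for the mean over $a\in(\Z/q\Z)^\times$, and a bar for inversion modulo $q$. Two elementary lemmas are needed. The first is classical (compare \cite{Sal}) and concerns the normalized Kloosterman sum
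\[
K(u,v)=\avg_a\,e\left(\frac{ua+v\bar a}{q}\right).
\]

\begin{lem}\label{lem:K}
We have $K(u,0)=0$ unless $p^{99}\mid u$. If $p\nmid u$, then $|K(u,v)|\leq3p^{-50}$ for every $v$.
\end{lem}

\begin{proof}
The substitution $a\mapsto a+p$ gives $K(u,0)=e(u/p^{99})K(u,0)$, which proves the first claim. For the second, put $Q=p^{50}$. The substitution $a\mapsto a(1+tQ)$ sends $\bar a$ to $\bar a(1-tQ)$, so it multiplies the summand by $e(t(ua-v\bar a)/Q)$. Averaging over $t$ modulo $Q$ removes all terms except those with $ua^2\equiv v\pmod Q$. As $p$ is odd and $p\nmid u$, these $a$ lie in at most two classes modulo $Q$. Hence $|K(u,v)|\leq2Q/\varphi(q)\leq3/Q$.
\end{proof}

The second lemma gives a combination of dilates of $F$ whose Fourier series has a long gap after its first term. Define $b_d$ by the identity of Dirichlet series $\sum b_dd^{-s}\cdot\sum c_mm^{-s}=1$. Let $\mathcal D$ be the set of positive integers $d\leq p^3$ prime to $p$, and write
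\begin{equation}\label{eq:gap}
\sum_{d\in\mathcal D}b_d\,F(dz)=\sum_{k\geq1}g_k\,e(kz),
\qquad g_k=\sum_{d\in\mathcal D,\ d\mid k}b_d\,c_{k/d}.
\end{equation}

\begin{lem}\label{lem:gap}
We have $g_1=1$, and $g_k=0$ if $1<k\leq p^3$ and $p\nmid k$. Moreover $b_k$, $c_k$ and $g_k$ are all $O(k^{-2/5})$, uniformly in $p$.
\end{lem}

\begin{proof}
If $k\in\mathcal D$, then every divisor of $k$ lies in $\mathcal D$, so the first assertion is the definition of $b_d$. The series $\sum c_mm^{-s}=L(E,s+1)$ has Euler factors $(1-u_\ell\ell^{-s})^{-1}(1-v_\ell\ell^{-s})^{-1}$ with $|u_\ell|,|v_\ell|\leq\ell^{-1/2}$. This is Hasse's bound at good primes $\ell$, and follows from $|a_\ell|\leq1$ at bad ones. Hence $|b_k|,|c_k|\leq\tau(k)k^{-1/2}$, where $\tau$ counts divisors, and so $|g_k|\leq\tau(k)^3k^{-1/2}$. Finally $\tau(k)^3\ll k^{1/10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonconstant}]
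Consider
\[
M=\Omega_E\sum_{d\in\mathcal D}b_d\,\avg_a\,e\left(-\frac aq\right)S_{100}(da).
\]
If $S_{100}$ were constant, then $M$ would vanish, because $K(-1,0)=0$. It is therefore enough to show that $M=1+O(p^{-1/5})$.

Insert \eqref{eq:S}, replace $a$ by $\eta^{-1}a$, and then replace $\eta$ by $\eta^{-1}$. This gives
\[
M=\sum_{\eta\in\mu_{p-1}}\avg_a\,e\left(-\frac{\eta a}q\right)\sum_{d\in\mathcal D}b_d\,F\left(\frac{da}q\right).
\]
Put $y=p^{-160}$, so that $q^2y=p^{40}$. Lemma~\ref{lem:fricke}, applied to $da/q$ at height $dy$, reads
\[
F\left(\frac{da}q\right)=F\left(d\Bigl(\frac aq+iy\Bigr)\right)-w\,F\left(-\frac{\overline{Nda}}{q}+\frac{i}{Ndp^{40}}\right).
\]
Expand both terms in their absolutely convergent Fourier series, using \eqref{eq:gap} for the first. We obtain $M=M_1-wM_2$, where
\begin{align*}
M_1&=\sum_{\eta}\sum_{k\geq1}g_k\,e^{-2\pi ky}\,K(k-\eta,0),\\
M_2&=\sum_{\eta}\sum_{d\in\mathcal D}\sum_{m\geq1}b_d\,c_m\,e^{-2\pi m/(Ndp^{40})}\,K\bigl(-\eta,-m\overline{Nd}\bigr).
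\end{align*}

In $M_2$ there are fewer than $p^4$ pairs $(\eta,d)$, and $b_dc_m\ll1$. For each pair, the exponential weights have sum at most $Ndp^{40}\leq Np^{43}$. So Lemma~\ref{lem:K} gives
\[
M_2\ll p^4\cdot p^{43}\cdot p^{-50}=p^{-3}.
\]

In $M_1$, Lemma~\ref{lem:K} leaves only the terms with $k\equiv\eta\pmod{p^{99}}$, and in these $p\nmid k$. If $k=1$ then $\eta=1$, and the term is $e^{-2\pi y}=1+O(y)$. By Lemma~\ref{lem:gap}, every other nonzero term has $k>p^3$ and is $O(k^{-2/5}e^{-2\pi ky})$. For fixed $\eta$, these $k$ lie in a progression of difference $p^{99}$. Bound the first term beyond $p^3$ separately, and compare the later ones with the integral of the decreasing function $t^{-2/5}e^{-2\pi ty}$. Their total is
\[
\ll (p^3)^{-2/5}+p^{-99}\int_0^\infty t^{-2/5}e^{-2\pi ty}\,dt
\ll p^{-6/5}+p^{-99}y^{-3/5}=p^{-6/5}+p^{-3}.
\]
Summing over the $p-1$ values of $\eta$ gives $M_1=1+O(p^{-1/5})$. Hence $M=1+O(p^{-1/5})$, as required.
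\end{proof}

\section{Proof of Theorem~\ref{thm:symbols}}

Let $p$ be large. By Proposition~\ref{prop:nonconstant} there are $a,a'\in\Z_p^\times$ for which the integer
\[
\delta\bigl(S_{100}(a)-S_{100}(a')\bigr)
\]
is nonzero. By \eqref{eq:S} and Proposition~\ref{prop:size} this integer is $O(p\log p)$, so for large $p$ it is not divisible by $p^2$. Thus $S_{100}(a)\not\equiv S_{100}(a')\pmod{p^2\Z_p}$. Theorem~\ref{thm:symbols} follows, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{BCDT01}

\bibitem[AL70]{AL} A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[BCDT01]{BCDT} C.~Breuil, B.~Conrad, F.~Diamond and R.~Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem[Cha24]{Cha} A.~Chakravarthy, \emph{The Iwasawa $\mu$-invariants of elliptic curves over $\Q$}, arXiv:2408.07826.

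\bibitem[Chi02]{Chi} G.~Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. \textbf{544} (2002), 13--24.

\bibitem[Dri73]{Dri} V.~G. Drinfeld, \emph{Two theorems on modular curves}, Funct. Anal. Appl. \textbf{7} (1973), 155--156.

\bibitem[FW79]{FW} B.~Ferrero and L.~C. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. (2) \textbf{109} (1979), 377--395.

\bibitem[GZ26]{GZ} H.~Geng and S.~Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.

\bibitem[Gre99]{Gre} R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, Arithmetic theory of elliptic curves (Cetraro, 1997), Lecture Notes in Math. 1716, Springer, 1999, 51--144.

\bibitem[Kat04]{Kat} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

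\bibitem[Man72]{Man} Yu.~I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem[Maz72]{Maz} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem[MTT86]{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem[PT26a]{PT1} V.~Pa\c{s}ol and G.~C. \c{T}urca\c{s}, \emph{Central nonvanishing of Dirichlet twists and stabilization in cyclotomic towers}, arXiv:2612.41574.

\bibitem[PT26b]{PT2} V.~Pa\c{s}ol and G.~C. \c{T}urca\c{s}, \emph{Cyclotomic Iwasawa invariants of newforms and Greenberg's conjecture}, arXiv:2612.43980.

\bibitem[Roh84]{Roh} D.~E. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

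\bibitem[Rub91]{Rub} K.~Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991), 25--68.

\bibitem[Sal32]{Sal} H.~Sali\'e, \emph{\"Uber die Kloostermanschen Summen $S(u,v;q)$}, Math. Z. \textbf{34} (1932), 91--109.

\bibitem[Ser72]{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\end{thebibliography}

\end{document}
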